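# Heavy bands and large Fermi surface of the Kondo lattice: rigorous results

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove, in two regimes and without assuming a Fermi liquid, that the localized electrons of the spin-1/2 Kondo lattice are counted in its Fermi volume. In the first regime the root mean square hopping $\eta$ is small and the bandwidth is arbitrary. There the theory of Eder, Rogojanu and Sawatzky gives the true ground state energy up to $O(\eta^4)$ per cell, and it gives the momentum distribution and Green's function with explicit error bounds. For long range hopping this yields a large Fermi surface with arbitrarily heavy quasiparticles. The second regime is short range hopping at fixed strong coupling in $d\ge2$. There we construct the exact hole band and show that the lightly doped ground state is a paramagnetic Fermi sea in this band. Its momentum distribution has a step of the exact quasiparticle weight at the large Fermi surface, with a relative error that vanishes with the doping. Both results extend to Anderson lattices.

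## I. Introduction

A basic question about heavy electron metals is whether electrons that cannot move contribute to the Fermi surface. We study it for

$$H=\sum_xh_x+T,\qquad T=\sum_{x,y,\sigma}t_{x-y}\,c^\dagger_{x\sigma}c_{y\sigma},\tag{1}$$

on a periodic lattice of $N=L^d$ cells. The hopping is real and even, with $t_0=0$ and Fourier transform $\epsilon_k$. Our main example is the Kondo cell, $h=J\,\mathbf S_c\cdot\mathbf S_f$ with $J>0$. We also allow any spin rotation invariant, number conserving $h$ for one $c$ and one $f$ orbital. The electron number $N_e$ includes the $f$ electrons, so half filling means $N_e=2N$.

Eder, Rogojanu and Sawatzky (ERS) [1] described charge fluctuations above a product of cell singlets as free fermions. For the Kondo cell they found the bands

$$E_\pm(k)=\tfrac12\Big[\epsilon_k\pm\sqrt{\epsilon_k^2+(3J/2)^2}\Big].\tag{2}$$

Doping empties a pocket in the lower band, which leaves a large Fermi surface. Their derivation discards the triplets and the exclusion between fluctuations, and they tested it on small clusters.

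Later work refined this approach [2,3]. In particular, Östlund [2] gave an exact change of variables and a variational energy at half filling. Dynamical mean field calculations also find the large Fermi surface [4]. The general argument for its volume [5,6] is nonperturbative, but assumes a Fermi liquid. Lapa's rigorous bounds [7] concern momenta far from the unhybridized Fermi surface. To our knowledge, the existence of a step at the large Fermi surface has not been proved for this model.

We give such proofs here. Sections II and III bound the error of the ERS theory in terms of

$$\eta^2=\sum_xt_x^2=\frac1N\sum_k\epsilon_k^2 .$$

The result is Theorem 1. The bands involved have the Hubbard-I form [8], and the long range limit of $\eta\to0$ has been used as an expansion parameter for Hubbard-type models [9]. Sections IV and V treat short range hopping at fixed $t/J$, where Eq. (2) is no longer exact, and lead to Theorem 2. At $J=\infty$ this problem reduces to a Hubbard model with infinite repulsion [10], whose dilute limit is understood [11,12]. At finite $J$ the holes move in a correlated background, which we treat exactly.

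We write $O_k=N^{-1/2}\sum_xe^{-ikx}O_x$ and $n_{k\sigma}=\langle c^\dagger_{k\sigma}c_{k\sigma}\rangle$. Averaging a state over translations changes none of the quantities we estimate, so we assume translation invariance. For mixed states $\|O\psi\|^2$ means $\langle O^\dagger O\rangle$. The constants $C,c>0$ never depend on $L$.

## II. Construction of the effective Hamiltonian

We begin with a single cell. Fix $\mu$ such that $h-\mu n$ has a nondegenerate two-electron ground state $|0\rangle$, with gap $\gamma$. For the Kondo cell this means $|\mu|<3J/4$. In this section and the next, constants depend only on $h$ and $\mu$, and $\eta\le1$.

The odd states of the cell form doublets $|j\sigma\rangle$, where $\sigma$ labels the spin of the removed or added electron. Define

- $d_{j\sigma}=|j\sigma\rangle\langle0|$ for a one-electron doublet,
- $d_{j\sigma}=|0\rangle\langle j\sigma|$ for a three-electron doublet.

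Then $[d_{j\sigma},h]=\lambda_jd_{j\sigma}$ with $|\lambda_j-\mu|\ge\gamma$. With a suitable choice of phases,

$$c_\sigma=c^0_\sigma+m_\sigma,\qquad c^0_\sigma=\sum_jv_jd_{j\sigma},\qquad v_j\ge0,\quad\sum_jv_j^2=1 .$$

The remainder $m_\sigma$ connects only odd states with excited even states. Let $\rho_o$ and $\rho_e$ be the probabilities of finding a cell in these two classes.

Following ERS, introduce canonical fermions $\hat d_{xj\sigma}$ and $\hat c=\sum_jv_j\hat d_j$. In the reference state the one-electron modes are filled and the three-electron modes are empty. The effective Hamiltonian is

$$K_{\rm eff}=\sum_{k,\sigma}\hat d^\dagger_{k\sigma}(\mathcal H_k-\mu)\hat d_{k\sigma}+{\rm const},\qquad \mathcal H_k={\rm diag}(\lambda_j)+\epsilon_k\,vv^T,\tag{3}$$

normalized to have zero expectation in the reference state. Let $E_{\rm eff}$ be its ground state energy, and let $\Gamma^0_k$ project onto the eigenvalues of $\mathcal H_k$ below $\mu$. For the Kondo cell $\lambda_j=\mp3J/4$ and $v=(1,1)/\sqrt2$, which gives Eq. (2).

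We embed the physical cell in an enlarged space. The state $|0\rangle$ becomes the reference state, and an odd state becomes a single excitation of it. An excited even state becomes the reference state with an additional label. The operator $d$ is then the compression of $\hat d$ to physical states.

Let $K$ be $H-\mu N_e$, normalized to have zero expectation in the singlet product. In every physical state,

$$\langle K\rangle=\langle K_{\rm eff}\rangle+\langle K_e\rangle+\langle T'\rangle,\qquad T'=\sum_{x,y,\sigma}t_{x-y}\big(m_{x\sigma}^\dagger c_{y\sigma}+c^{0\dagger}_{x\sigma}m_{y\sigma}\big),\tag{4}$$

where $\langle K_e\rangle\ge\gamma N\rho_e$ is the energy of the excited even cells.

One inequality controls all corrections. Let $O_y$ be bounded odd operators on distinct cells $y\ne x$, and put $B=\sum_y\varphi_yO_y$. Distinct cells anticommute, so $\{B,B^\dagger\}\le C\|\varphi\|_2^2$ and hence $\|B\|\le C\|\varphi\|_2$. Suppose a bounded operator on cell $x$ has the form $A_x=\Pi A_1\Pi'+\Pi'A_2\Pi$, with even projectors $\Pi,\Pi'$ of that cell. These commute with $B$, so

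$$|\langle A_xB\rangle|\le C\|\varphi\|_2\,\langle\Pi\rangle^{1/2}\langle\Pi'\rangle^{1/2}.\tag{5}$$

For the hopping, $\|\varphi\|_2=\eta$. The bandwidth does not enter.

We first bound the ground state energy $E$ of $K$ from below. Since $c^\dagger_x$ changes the parity of the cell, Eq. (5) gives $|\langle T\rangle|\le CN\eta\rho_o^{1/2}$. The singlet product shows $E\le0$. Thus $\gamma(\rho_o+\rho_e)\le C\eta\rho_o^{1/2}$, and

$$\rho_o+\rho_e\le C\eta^2 .\tag{6}$$

A second use of Eq. (5) gives

$$|\langle T'\rangle|\le CN\eta(\rho_o\rho_e)^{1/2}\le\tfrac12\gamma N\rho_e+CN\eta^4 .$$

With $D=\langle K_{\rm eff}\rangle-E_{\rm eff}\ge0$ we obtain

$$E\ge E_{\rm eff}+D+\tfrac12\gamma N\rho_e-CN\eta^4.\tag{7}$$

For the upper bound, start from the Slater determinant that minimizes $K_{\rm eff}$. Uniformly in $k$,

$$\Gamma^0_k=\Gamma^{\rm ref}+\epsilon_k\Gamma'+O(\epsilon_k^2),$$

where $\Gamma^{\rm ref}$ describes the reference state and $\Gamma'$ is a fixed matrix. For $|\epsilon_k|\le\gamma/2$ this is Taylor's theorem, and otherwise it follows from $\|\Gamma_k^0\|\le1$. Since $\sum_k\epsilon_k=0$, every on-site contraction differs from its reference value by $O(\eta^2)$. By Wick's theorem, a cell holds an excitation with probability $O(\eta^2)$, and more than one with probability $O(\eta^4)$.

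Now measure in each cell whether it holds more than one excitation, and reset it to $|0\rangle$ if it does. This produces a physical mixed state with $\rho_e=0$ and does not raise the on-site energy. In the hopping energy it replaces $\hat c_x$ by $P_x\hat c_xP_x$, where $P_x$ projects onto at most one excitation.

The difference $\hat c_x-P_x\hat c_xP_x$ connects states with at least two excitations to states with at least one. By Eq. (5), the hopping energy changes by at most $CN\eta\cdot\eta^2\cdot\eta$. Therefore $E\le E_{\rm eff}+CN\eta^4$. Together with Eq. (7), this gives

$$|E-E_{\rm eff}|\le CN\eta^4,\qquad D\le CN\eta^4,\qquad\rho_e\le C\eta^4 .\tag{8}$$

## III. Single particle Green's function

Let $\Gamma_{k\sigma}$ be the one-body density matrix of the $\hat d_{k\sigma}$ in the true ground state, so that $0\le\Gamma_{k\sigma}\le1$. Let $g_k$ be the distance of $\mu$ from the spectrum of $\mathcal H_k$. In an eigenbasis of $\mathcal H_k$, put $\theta_{k\sigma}=\sum_j|(\Gamma_{k\sigma}-\Gamma^0_k)_{jj}|$. Then

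$$D\ge\sum_{k,\sigma}g_k\theta_{k\sigma},\qquad {\rm tr}\,(\Gamma_{k\sigma}-\Gamma_k^0)^2\le\theta_{k\sigma},\tag{9}$$

where the second inequality uses $\Gamma^2\le\Gamma$.

To pass to physical electrons, compare $\langle c_0^\dagger c_x\rangle$ with $\langle\hat c_0^\dagger\hat c_x\rangle$, suppressing the spin. For $x\neq0$ their difference is $\langle m_0^\dagger c_x+c_0^{0\dagger}m_x\rangle$. Equation (5), with arbitrary $\varphi$, bounds its $\ell^2$ norm in $x$ by $C(\rho_o\rho_e)^{1/2}$. For $x=0$ the difference comes from an even cell operator with zero expectation in $|0\rangle$, so it is at most $C(\rho_o+\rho_e^{1/2})\le C\eta^2$. Parseval's identity gives

$$\sum_k|n_{k\sigma}-v^T\Gamma_{k\sigma}v|^2\le CN\eta^4.\tag{10}$$

For the dynamics we use the seminorm $\|O\|_*^2=\langle\{O,O^\dagger\}\rangle$, which is invariant under time evolution. Equation (6) gives

$$\|m_k\|_*\le C\eta,\qquad\langle\{d_{kj},d_{kj'}^\dagger\}\rangle=\delta_{jj'}+O(\eta^2).$$

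The commutator with the hopping is

$$[d_{xj\sigma},T]=\sum_{y,\sigma'}t_{x-y}\Big(\{d_{xj\sigma},c^\dagger_{x\sigma'}\}c_{y\sigma'}-c^\dagger_{y\sigma'}\{d_{xj\sigma},c_{x\sigma'}\}\Big).$$

In $|0\rangle$ the two anticommutators have expectations $v_j\delta_{\sigma\sigma'}$ and $0$. Separating these values, we find

$$[d_k,K]=(\mathcal H_k-\mu)d_k+\epsilon_kv\,m_k+R_k .$$

Each component of $R_x$ is a finite sum of terms $\sum_yt_{x-y}Q_xO_y$, with $O_y$ odd, $Q_x$ even and $\langle0|Q|0\rangle=0$.

Only overlapping pairs of bonds contribute to $\{R_k,R_k^\dagger\}$. Coinciding bonds contribute at most $C\eta^2$. Bonds that share one cell give an operator on three cells whose expectation in the singlet product vanishes, because each unshared cell carries a $Q$ or an $O$. By Eq. (6) its ground state expectation is $O(\eta)$.

With $w=\sum_x|t_x|$, we thus have $\|R_k\|_*^2\le C(w^2\eta+\eta^2)$, and also $|\epsilon_k|\le w$. Duhamel's formula then yields

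$$\|d_k(\tau)-e^{-i(\mathcal H_k-\mu)\tau}d_k\|_*\le C(1+w)\eta^{1/2}|\tau| .$$

Combining this with Eqs. (8)–(10) proves the first result.

**Theorem 1.** *In any dimension and for any hopping with $\eta\le1$, the ground state energy obeys $|E-E_{\rm eff}|\le CN\eta^4$. Every ground state of $H-\mu N_e$ satisfies*

$$\sum_k\min(g_k,\gamma)\,\big|n_{k\sigma}-v^T\Gamma^0_kv\big|^2\le CN\eta^4,\tag{11}$$

$$\big|\langle N_e\rangle-N_{\rm eff}\big|\le C\big(\#\{k:g_k\le s\}+N\eta^4/s\big)\qquad(0<s\le\gamma),\tag{12}$$

*where $N_{\rm eff}=2N+2\sum_k{\rm tr}(\Gamma_k^0-\Gamma^{\rm ref})$. For every $k$ and every real $\tau$,*

$$\Big|\langle\{c_{k\sigma}(\tau),c^\dagger_{k\sigma}\}\rangle-v^Te^{-i(\mathcal H_k-\mu)\tau}v\Big|\le C(1+w)\,\eta^{1/2}(1+|\tau|).\tag{13}$$

To see what this says about heavy electrons, take the Kondo cell with $-3J/4<\mu<0$. Let $t_x=\ell^{-d}\phi(x/\ell)$ for $x\ne0$, with $\phi$ smooth, even and of compact support, and let $L\gg\ell$. Then

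$$\epsilon_k=\hat\phi(\ell k)+O(\ell^{-d}),\qquad\eta^2\asymp\ell^{-d},$$

while $w$ stays bounded. The lower band is empty in the pocket $F=\{k:\epsilon_k>\epsilon_F\}$, and $v^T\Gamma^0_kv$ jumps by $Z$ at its boundary, where

$$\epsilon_F=\mu-\frac{9J^2}{16\mu},\qquad Z=\Big(1+\frac{9J^2}{16\mu^2}\Big)^{-1}.$$

Suppose $\epsilon_F$ is a regular value of $\hat\phi$ below its maximum. Then $|F|\asymp N\eta^2$, and the shell $g_k\le\eta$ contains $O(N\eta^3)$ momenta. Equations (11) and (12) become

$$\sum_k|n_{k\sigma}-v^T\Gamma_k^0v|^2=O(\eta|F|),\qquad\langle N_e\rangle=2(N-|F|)+O(\eta|F|).$$

The step is therefore present in the true ground state, with a relative error that vanishes as $\ell\to\infty$. The volume outside the pocket counts all electrons, the localized ones included.

By Eq. (13), the spectral function converges to the two poles (2). The mass enhancement is $d\epsilon/dE_-=1/Z$. It can be made arbitrarily large by taking $|\mu|\ll J$ and a bandwidth much larger than $J$, and then taking $\ell$ large.

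## IV. Effective Hamiltonian for short range hopping

We now let $d\ge2$ and $t_x=t\,\bar t_x$, with a fixed $\bar t$ of finite range. We assume that $\epsilon_k$ has a single maximum and that it is nondegenerate. This covers nearest neighbor hopping on the square and cubic lattices. As $\epsilon_k$ is even, for even $L$ a gauge transformation moves the maximum to $k=0$.

For the cell, we assume that at some $\mu_0$ the lowest level of $h-\mu_0n$ consists exactly of a two-electron singlet $|0\rangle$ and a one-electron doublet $|\sigma\rangle$, with $r=\langle\sigma|c_\sigma|0\rangle>0$. We call $|\sigma\rangle$ a hole and all other eigenstates *gapped*. The energy unit is the distance to the lowest gapped state. For the Kondo cell, $\mu_0=-3J/4$, $r^2=1/2$, and the unit is $J$. From now on constants depend only on $h$ and $\bar t$, and $t$ is sufficiently small.

We shall decouple the vacuum and the one-hole states by a flow equation [13]. Generators designed for this purpose were introduced by Fischer, Duffe and Uhrig [14], and other rigorous constructions of dressed vacua and particles are given in Refs. [15,16]. We need bounds that remain useful at a finite hole density, so we give the argument in full.

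Let $X_x^{\alpha\beta}=|\alpha\rangle\langle\beta|$ and $a_{x\sigma}=X_x^{0\sigma}$. A *monomial* $M$ is a product of operators $X^{\alpha\beta}_x$, with $(\alpha,\beta)\neq(0,0)$, over a set $S_M$ of distinct cells. The monomials and the identity form a basis of all operators.

Each $\alpha\ne0$ is an outgoing leg and each $\beta\ne0$ is an incoming leg. Let $p_{\rm in}$ and $p_{\rm out}$ be the probabilities of finding the cells in the states prescribed by these legs. A side without legs has probability one. Writing $X^{\alpha\beta}=X^{\alpha0}X^{0\beta}$ shows that

$$|\langle M\rangle|\le(p_{\rm in}p_{\rm out})^{1/2},\qquad\|M\psi\|^2\le p_{\rm in}.\tag{14}$$

Call a side *simple* if it is empty or a single hole. Call a charge conserving monomial *mixing* if exactly one of its sides is simple.

The other side of a mixing monomial has charge $0$ or $-1$. It must contain $j\ge1$ gapped legs, and it contains at most $2j+1$ holes. Hence $|S_M|\le3j+2\le5j$. Let $K_0=\sum_x(h_x-\mu_0n_x)$, normalized to vanish in the singlet product. For a mixing monomial we then have

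$$[K_0,M]=\omega_MM,\qquad|\omega_M|\ge|S_M|/5 .\tag{15}$$

For a translation invariant $V=\sum_MV_MM$, define

$$\|V\|_\kappa=\frac1N\sum_{M\ne1}|V_M|\,e^{\kappa|S_M|+{\rm diam}\,S_M},\qquad\|V\|'_\kappa=\partial_\kappa\|V\|_\kappa .$$

The quantity $\|V\|_\kappa'$ is the weighted sum over those monomials that contain a given cell.

For $\kappa\ge3$ the weight is submultiplicative on overlapping monomials. Indeed, on a shared cell the product is zero, a single $X$, or $X^{00}=1-\sum_{\alpha\ne0}X^{\alpha\alpha}$, and $1+15e^\kappa\le e^{2\kappa}$. Even monomials with disjoint supports commute. For even $V,V'$ it follows that

$$\|[V,V']\|_\kappa\le2\|V\|_\kappa'\|V'\|_\kappa'.\tag{16}$$

Start from $V(0)=T$. Let $Y(s)$ be the mixing part of $V(s)$, and set

$$\frac{d}{ds}(K_0+V)=[\Omega,K_0+V],\qquad\Omega=\sum_{M\ {\rm mixing}}\frac{V_M}{\omega_M}M .$$

Since $\Omega$ is anti-Hermitian, this finite dimensional flow is unitary and exists for all $s$. It preserves charge, spin rotation, translation and inversion symmetry. It can be written as $\dot V=-Y+[\Omega,V]$, and Eq. (15) gives $\|\Omega\|'_\kappa\le5\|Y\|_\kappa$.

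Let $\kappa(s)$ solve $\dot\kappa=-10\|Y\|_\kappa$ with $\kappa(0)=5$. As long as $\kappa\ge3$, Eq. (16) gives, for almost every $s$,

$$\frac d{ds}\|V\|_{\kappa(s)}\le-\|Y\|_\kappa+\big(10\|Y\|_\kappa+\dot\kappa\big)\|V\|'_\kappa=-\|Y\|_\kappa .$$

Thus both $\|V\|_{\kappa(s)}$ and $\int_0^s\|Y\|_\kappa\,ds'$ are at most $\|T\|_5\le Ct$. For small $t$ this keeps $\kappa(s)\ge4$ for all $s$. The generator is integrable, so the unitary converges to a limit $U$, and $Y(\infty)=0$.

Since $\|V\|_3'\le\|V\|_4$, the nonmixing part of $V$ changes by at most

$$\int_0^\infty\|[\Omega,V]\|_3\,ds\le Ct^2.$$

The only monomials of $T$ without gapped legs are $-r^2t_{x-y}a^\dagger_{y\sigma}a_{x\sigma}$. We conclude that

$$U(H-\mu_0N_e)U^\dagger=E_0+K_0+\sum_{k,\sigma}e_k\,a^\dagger_{k\sigma}a_{k\sigma}+W,\qquad e_k=-r^2\epsilon_k+O(t^2).\tag{17}$$

Here $a^\dagger_{k\sigma}$ is the Fourier transform of $a^\dagger_{x\sigma}$, and both sides of every monomial in $W$ are nonsimple. Moreover $W=W_1+W_2$, where every monomial of $W_1$ has a gapped leg, those of $W_2$ have none, and

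$$\|W_1\|_3\le Ct,\qquad\|W_2\|_3\le Ct^2.$$

The Fourier coefficients of $e_k$ decay exponentially. So $e_k$ extends to a smooth even function, and the estimate $O(t^2)$ also holds for its derivatives. In particular $e_k-e_{k=0}\asymp t|k|^2$, with a positive definite Hessian near $k=0$.

The electron operator can be followed in the same way. For an operator attached to the origin, use the norm

$$|O|_\kappa=\sum_M|O_M|\,e^{\kappa|S_M|+{\rm diam}(S_M\cup\{0\})}.$$

The argument for Eq. (16) gives $|[\Omega,O]|_\kappa\le10\|Y\|_\kappa\,\partial_\kappa|O|_\kappa$. Hence $|c_0(s)|_{\kappa(s)}$ does not increase, and $\tilde c=UcU^\dagger$ obeys

$$|\tilde c_0|_4\le C,\qquad|\tilde c_0-c_0|_3\le Ct.\tag{18}$$

It remains to bound $W$. Let $N_g$ count the gapped cells, let $n^h_x=\sum_\sigma a^\dagger_{x\sigma}a_{x\sigma}$, and let

$$\mathcal P=\sum_{x\ne y}e^{-|x-y|}\,n^h_xn^h_y .$$

Each nonsimple side contains a gapped leg or two holes. Summing Eq. (14) with the Cauchy–Schwarz inequality gives

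$$|\langle W\rangle|\le Ct\langle N_g\rangle^{1/2}\langle N_g+\mathcal P\rangle^{1/2}+Ct^2\langle\mathcal P\rangle\le\tfrac14\langle N_g\rangle+Ct^2\langle\mathcal P\rangle .\tag{19}$$

The operator $W$ annihilates the singlet product $|{\rm vac}\rangle$ and the one-hole states. All other configurations with $N_e=2N$ or $2N-1$ have $N_g\ge1$ and at most $3N_g$ holes. Since $\mathcal P\le C\sum_xn_x^h$, Eqs. (17) and (19) place their energies above $E_0+\frac12$.

Thus $\Psi_0=U^\dagger|{\rm vac}\rangle$ is the unique half filled ground state. The states $\Psi_{k\sigma}=U^\dagger a^\dagger_{k\sigma}|{\rm vac}\rangle$ form the exact lowest hole band, with energies $e_k$. We define

$$Z_k=|\langle\Psi_{k\sigma}|c_{k\sigma}|\Psi_0\rangle|^2=r^2+O(t),\qquad n_k^0=\|c_{k\sigma}\Psi_0\|^2 .$$

By Eq. (18), both are smooth in $k$, uniformly in $L$.

## V. Fermi surface of the lightly doped insulator

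Move the chemical potential slightly into the hole band. We set

$$\mu=\mu_0-\zeta,\quad\zeta=e_{k=0}+tp^2,\quad\xi_k=e_k-\zeta,\quad F=\{k:\xi_k<0\},\quad\delta=2|F|/N .$$

We take $p$ small and $L\ge L_0(p)$, so that $\delta\asymp p^d$. The relative errors below are measured by

$$\chi=\delta^{1/2-1/d}\quad(d\ge3),\qquad\chi=|\ln\delta|^{-1/2}\quad(d=2).$$

We work in the frame transformed by $U$. The $a_{x\sigma}$ are not canonical fermions, but $\{a_{k\sigma},a_{k\sigma}^\dagger\}\le1$. Hence $\nu_{k\sigma}=\langle a^\dagger_{k\sigma}a_{k\sigma}\rangle$ lies in $[0,1]$. Define

$$\mathcal D=\sum_{k,\sigma}|\xi_k|\,|\nu_{k\sigma}-1_F(k)|,\qquad E_F=E_0+2N\zeta+2\sum_{k\in F}\xi_k .$$

The electron number is $N_e=2N-\sum_xn_x^h+Q_g$, where the charge of the gapped cells obeys $|Q_g|\le2N_g$. Equation (17) gives

$$\langle H-\mu N_e\rangle=E_F+\mathcal D+\langle K_0+\zeta Q_g\rangle+\langle W\rangle .\tag{20}$$

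**Lower bound.** The interaction $W$ may be attractive, but the exclusion of two holes from one cell controls it. As in Ref. [11], we use only the kinetic energy at high momenta.

Because $a_{x\sigma}a_{x\sigma'}=0$, we have

$$a_{x\sigma}a_{y\sigma'}=a_{x\sigma}(a_{y\sigma'}-a_{x\sigma'}).$$

Split the bracket into parts $a^<$ and $a^>$ with $|k|\le C_0p$ and $|k|>C_0p$. Choose $C_0$ so that $\xi_k\ge ct|k|^2$ in the second range. The norm of a linear combination of the $a$'s is at most the $\ell^2$ norm of its coefficients, so $\|a^<\|^2\le Cp^{d+2}|x-y|^2$. All annihilators anticommute, and therefore

$$\langle n_x^hn_y^h\rangle\le Cp^{d+2}|x-y|^2\langle n^h_x\rangle+C\sum_{\sigma'}\|a^>\psi\|^2 .$$

Summed over $x$ at fixed $y-x$, the last term is at most $C|x-y|^2\mathcal D/t$. Also $\sum_x\langle n_x^h\rangle\le CNp^d+C\mathcal D/(tp^2)$. It follows that

$$\langle\mathcal P\rangle\le C\mathcal D/t+CNp^{2d+2}.\tag{21}$$

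We have $K_0\ge N_g$ and $|\zeta|\le Ct$. For small $t$, Eqs. (19)–(21) show that every state satisfies

$$\langle H-\mu N_e\rangle\ge E_F+\tfrac12\mathcal D+\tfrac12\langle N_g\rangle-Ct^2Np^{2d+2}.\tag{22}$$

For a state with $N_g=0$, the same equations give

$$\langle H-\mu N_e\rangle\le E_F+2\mathcal D+Ct^2Np^{2d+2}.\tag{23}$$

**Upper bound.** We use a Fermi sea with Jastrow-type correlations, generated by a unitary. Introduce canonical fermions $\hat a_{x\sigma}$ and auxiliary fermions $b_x$. Let $\Phi$ fill $F$ for both spins and contain no $b$ particles. Its density per spin is $\rho=\delta/2$.

Choose an even function $0\le\vartheta(x)\le\pi/2$ with $\vartheta(0)=\pi/2$. Let $\mathcal Y$ be the set of cells occupied by down spins, and define

$$\vartheta_{\mathcal Y}(x)=\max_{y\in\mathcal Y}\vartheta(x-y),\qquad \mathcal U=\exp\sum_x\vartheta_{\mathcal Y}(x)\Lambda_x,\qquad\Lambda_x=b_x^\dagger\hat a_{x\uparrow}-\hat a_{x\uparrow}^\dagger b_x .$$

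The maximum over an empty set is zero. On $\mathcal Y$ the rotation angle is $\pi/2$, so $\mathcal U\Phi$ has no cell with both an up and a down particle. Tracing out the $b$'s gives a physical mixed state with $N_g=0$.

To estimate its $\mathcal D$, put $u_{x\sigma}=(\mathcal U^\dagger\hat a_{x\sigma}\mathcal U-\hat a_{x\sigma})\Phi$. Then $u_{x\sigma}=(G_{x\sigma}-1)\hat a_{x\sigma}\Phi$, with

$$G_{x\uparrow}=\cos\vartheta_{\mathcal Y}(x),\qquad G_{x\downarrow}=\exp\sum_z\big[\vartheta_{\mathcal Y\cup\{x\}}(z)-\vartheta_{\mathcal Y}(z)\big]\Lambda_z .$$

Let $\Theta_0=\sum_z\vartheta(z)^2$, and let $\Theta_1$ be the sum of $|\vartheta(z)-\vartheta(z')|^2$ over nearest neighbor bonds. Let $\Phi'$ be any vector obtained from $\Phi$ by acting only on the spin $\sigma$ particles. For neighbors $x,y$,

$$\|(G_{x\sigma}-1)\Phi'\|^2\le\rho\Theta_0\|\Phi'\|^2,\qquad\|(G_{x\sigma}-G_{y\sigma})\Phi'\|^2\le\rho\Theta_1\|\Phi'\|^2 .\tag{24}$$

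For $\sigma=\uparrow$, this follows from the Lipschitz bound for the cosine, after bounding a maximum of squares over $\mathcal Y$ by their sum. For $\sigma=\downarrow$, fix $\mathcal Y$. The $\Lambda_z$ commute, and acting on the up-spin Fermi sea they give orthogonal vectors of squared norm $\rho$. The exponents in $G_{x\downarrow}$ and $G_{y\downarrow}$ differ at $z$ by at most $|\vartheta(z-x)-\vartheta(z-y)|$, and that of $G_{x\downarrow}$ is at most $\vartheta(z-x)$. This gives Eq. (24).

Since $\|\hat a_x\Phi\|^2=\rho$ and $\|(\hat a_x-\hat a_y)\Phi\|^2\le Cp^2\rho$, we obtain

$$\|u_x\|^2\le\rho^2\Theta_0,\qquad\|u_x-u_y\|^2\le C\rho^2(\Theta_1+p^2\Theta_0).$$

Outside $F$ we have $\nu_k=\|u_k\|^2$ and $\xi_k\le Ct|k|^2$. By Parseval's identity, these momenta contribute to $\mathcal D$ at most $Ct$ times the sum of $\|u_x-u_y\|^2$ over bonds.

Inside $F$ we have $|\xi_k|\le tp^2$. The missing occupation there equals the occupation outside $F$ plus the number of $b$ particles. Each of these is at most $CN\rho^2\Theta_0$. Altogether,

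$$\mathcal D\le CtN\delta^2(\Theta_1+p^2\Theta_0).$$

For $d\ge3$, take $\vartheta$ supported at the origin. For $d=2$, take

$$\vartheta(x)=\frac\pi2\Big[1-\frac{\ln(1+|x|)}{\ln(1+p^{-1/2})}\Big]_+ ,$$

which has $\Theta_1\le C/|\ln p|$ and $\Theta_0\le C/p$. In both cases $\mathcal D\le CtN\chi^2p^2\delta$.

**Hole distribution.** Comparing Eqs. (22) and (23), every ground state obeys

$$\mathcal D+\langle N_g\rangle\le CtN\chi^2p^2\delta\le CN\delta^2.\tag{25}$$

The shell $|\xi_k|\le\chi tp^2$ contains $O(N\chi\delta)$ momenta, because the minimum of $e_k$ is nondegenerate. Outside this shell we use Eq. (25). This gives

$$\sum_{k,\sigma}|\nu_{k\sigma}-1_F(k)|\le CN\chi\delta .\tag{26}$$

**Electron distribution.** Sort the monomials of the transformed electron operator as

$$\tilde c_k=A_k^\dagger+B_k+R_k .$$

Here $A^\dagger$ has only outgoing legs, $B$ has only incoming legs, and $R$ has both. By charge and spin conservation,

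$$A^\dagger_k=z_ka_k^\dagger+I^\dagger_k,\qquad|z_k|^2=Z_k,$$

and every monomial of $I$ and of $B$ annihilates a gapped state. Equations (14), (18) and (25) imply

$$\sum_k\big(\|I_k\psi\|^2+\|B_k\psi\|^2\big)\le CN\delta^2.\tag{27}$$

Next let $O$ and $O'$ be any of $A^\dagger$, $B$, $R$. Odd monomials with disjoint supports anticommute. By Eq. (18), $\{O_k,O_k'^\dagger\}$ is therefore its vacuum value plus a sum of charge conserving monomials, with total absolute coefficient at most $C$. In particular $\|O_k\|\le C$.

Each of these monomials has expectation $O(\delta)$ by Eq. (14). If both of its sides have legs, both probabilities are $O(\delta)$. If one side is empty, the other contains a gapped leg and has probability $O(\delta^2)$. Consequently,

$$\langle\{A_k,A_k^\dagger\}\rangle=n_k^0+O(\delta),\qquad\langle\{A_k,R_k\}\rangle=O(\delta),\qquad\langle\{R_k,R_k^\dagger\}\rangle=O(\delta).$$

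The last relation bounds both $\|R_k\psi\|^2$ and $\|R_k^\dagger\psi\|^2$. Now expand

$$n_k=\langle A_kA_k^\dagger\rangle+2\,{\rm Re}\langle A_kR_k\rangle+\|R_k\psi\|^2+O(\|B_k\psi\|),$$

and move $A_k$ to the right in the first two terms. We use

$$|\langle R_kA_k\rangle|\le C\delta^{1/2}\|A_k\psi\|,\qquad\|A_k\psi\|^2=Z_k\nu_k+O(\|I_k\psi\|).$$

The result is

$$n_k-n_k^0+Z_k\nu_k=O\big(\delta+\delta^{1/2}\nu_k^{1/2}+\|I_k\psi\|+\|B_k\psi\|\big).\tag{28}$$

By Eqs. (26) and (27), the squares of the right side sum to $O(N\delta^2)$. Equation (26) then allows us to replace $\nu_k$ by $1_F$.

Equations (25) and (26) also determine the electron number and the magnetization. Applying the magnetization bound to a highest weight ground state bounds the total spin. We have proved the second result.

**Theorem 2.** *Under the assumptions of Sec. IV there are $t_0,p_0>0$ such that the following holds for $0<t\le t_0$, $0<p\le p_0$ and even $L\ge L_0(p)$. The ground state energy of $H-\mu N_e$ is $E_F+O(tN\chi^2p^2\delta)$. Every ground state satisfies*

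$$\sum_k\big|n_{k\sigma}-n_k^0+Z_k1_F(k)\big|^2\le C\chi|F|,\tag{29}$$

$$\big|\langle N_e\rangle-2(N-|F|)\big|\le C\chi|F| .\tag{30}$$

*Every ground state multiplet has total spin at most $C\chi|F|$.*

The function $n_k^0$ is smooth, while the step $Z_k1_F$ has squared norm of order $|F|$. Since $\chi\to0$ with the doping, Eq. (29) identifies the boundary of $F$ as the Fermi surface and $Z_k$ as the height of the step. Equation (30) states that the volume outside $F$ counts the $f$ electrons. In three dimensions the relative error in both equations is $O(\delta^{1/6})$.

## VI. Conclusion

We have shown that the ERS bands, weights and Fermi surface are asymptotically exact for small root mean square hopping, at any ratio of bandwidth to exchange. This includes arbitrarily heavy quasiparticles. For the square and cubic Kondo lattices at fixed large $J/t$, we have proved the large Fermi surface at small doping, with the exact band $e_k$ and weight $Z_k$ in place of the approximate ones. Neither proof assumes a Fermi liquid or uses a large spin degeneracy.

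ERS introduced a second Lagrange multiplier because a step of height $Z<1$ removes too little spectral weight to account for the doping. Equation (28) locates the missing weight in a remainder whose root mean square over the zone is $O(\delta)$. It does not affect the position or height of the step at leading order.

The results have limits. They resolve the step with a small error, and do not assert a literal discontinuity at fixed doping, which a Kohn–Luttinger instability could remove [17]. The threshold $t_0$ is not optimized, and we make no statement about short range hopping at small $J$ or about doping of order one. Theorem 2 is restricted to $d\ge2$; the doped chain is ferromagnetic at strong coupling [18].
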